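\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{The Sharp $\ell_\infty$ Eigenvector Perturbation Bound\\ for Approximately Low-Rank Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a $d\times d$ symmetric matrix with $r$ incoherent leading eigenvectors, and let $E$ be a symmetric perturbation with small absolute row sums. Fan, Wang and Zhong showed that the entries of these eigenvectors move by $O(d^{-1/2})$, provided that $|\lambda_r|$ sufficiently exceeds the $\ell_\infty$ operator norm $\eps$ of the residual $A-A_r$. They asked whether a gap between $|\lambda_r|$ and $|\lambda_{r+1}|$ is enough. We determine the worst-case error over the whole range of eigengaps, with matching upper and lower bounds in the dimension, the rank, the coherence and the size of $E$. The rate $d^{-1/2}$ holds exactly when $|\lambda_r|-2\|E\|_\infty>\eps$. At this threshold a factor $\log d$ appears. Below it the loss is a power of $d$, whose exponent is given by a ratio of two inverse hyperbolic cosines. The upper bound rests on a sharp inequality for the $\ell_p$ numerical range of a symmetric matrix. We also treat singular vectors and give an application to sparse networks.
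\end{abstract}

\textbf{Keywords:} Matrix perturbation theory, Incoherence, Two-to-infinity norm, Numerical range, Phase transition.

\section{Introduction}

Spectral methods for clustering, ranking and factor analysis draw conclusions from individual entries of eigenvectors. The theorem of \citet{DK} controls the perturbation of eigenvectors in the $\ell_2$ norm, and so it cannot exclude that the whole error sits in one entry. It is therefore natural to ask when the error is spread out, and by how much it can concentrate otherwise.

Let $A$ and $E$ be real symmetric $d\times d$ matrices, and let $\wt A=A+E$. Order the eigenvalues of $A$ so that $|\lambda_1|\ge\dots\ge|\lambda_d|$. For $r<d$, let $V=[v_1,\dots,v_r]$ hold the leading orthonormal eigenvectors, and put $A_r=\sum_{i\le r}\lambda_iv_iv_i^T$. Define $\wt\lambda_i$, $\wt v_i$ and $\wt V$ from $\wt A$ in the same way. The coherence of $V$ is $\mu(V)=(d/r)\|V\|_{2\to\infty}^2$, where $\|\cdot\|_{2\to\infty}$ is the largest Euclidean norm of a row. We call $(A,E)$ \emph{admissible} if
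\begin{equation}\label{class}
|\lambda_r|\ge\lambda,\quad |\lambda_{r+1}|\le\rho,\quad \|A-A_r\|_\infty\le\eps,\quad \|E\|_\infty\le\tau,\quad \mu(V)\le\mu .
\end{equation}
Here $\|\cdot\|_\infty$ is the largest absolute row sum, and $1\le\mu\le d/r$. We always assume $\lambda>\rho$, and either $0<\rho\le\eps$ or $\rho=\eps=0$.

\citet[Theorem 2.1]{FWZ} proved that if $\lambda-\eps\ge Cr^3\mu^2\tau$, then for some orthogonal matrix $R$,
\begin{equation}\label{fwz}
\|\wt VR-V\|_{\max}=O\Big(\frac{r^{5/2}\mu^2\tau}{(\lambda-\eps)\sqrt d}\Big).
\end{equation}
They left open whether $\eps$ can be replaced by $\rho$, as in the Davis--Kahan theorem. Later work reduced the dependence on $r$ and $\mu$ \citep{CTP,DS,Pen}. For $\lambda\le\eps$, however, these results do not improve on the Davis--Kahan theorem by any power of $d$ under \eqref{class} alone; see Section \ref{sec:other}.

Let $\mathcal E$ be the supremum of $\min_R\|\wt VR-V\|_{2\to\infty}$ over all admissible pairs (and over all choices of $\wt V$, in case of ties). Write
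\begin{equation}\label{par}
N=\frac{d}{r\mu},\qquad \gamma=\lambda-2\tau,\qquad
\theta(x)=\frac12\Big(1-\frac{\arccosh(x/\rho)}{\arccosh(\eps/\rho)}\Big)\quad(x>\rho).
\end{equation}
We first state our result for fixed spectral parameters. Section \ref{sec:res} gives a uniform version.

\begin{thm}\label{thm:intro}
Fix $\lambda>\rho$, $0<\rho<\eps$ and $\tau>0$. For all $d,r,\mu$ with $\mu\ge2$ and $N\ge2$,
\[
\mathcal E\asymp
\begin{cases}
N^{-1/2}, & \gamma>\eps,\\
N^{-1/2}\log N, & \gamma=\eps,\\
N^{-1/2}\,(N/\log N)^{\theta(\gamma)}, & \rho<\gamma<\eps,\\
1, & \gamma\le\rho,
\end{cases}
\]
where the constants do not depend on $d$, $r$ or $\mu$.
\end{thm}

The exponent $\theta(\gamma)$ increases from $0$ to $1/2$ as $\gamma$ decreases from $\eps$ to $\rho$. Thus, for fixed parameters, every eigengap larger than $2\tau$ yields a polynomial gain over the Davis--Kahan theorem. On the other hand, $\theta(\gamma)\to1/2$ as $\eps\to\infty$. Hence no polynomial gain can be guaranteed from $\lambda_r$ and $\lambda_{r+1}$ alone, and the question of \citet{FWZ} has a negative answer.

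The form of $\theta$ can be understood from the $(q+1)$-regular tree. Its adjacency operator has spectral norm $\rho=2\sqrt q$ and row sums $\eps=q+1$. Suppose that the residual $A-A_r$ looks like this operator on a ball with $N$ vertices, so that the radius is about $\log_qN$. An error entering at the boundary is multiplied by $q^{\theta(\gamma)}$ at each step towards the center, and arrives amplified by $N^{\theta(\gamma)}$. The main work is to show that no other residual does worse, whatever the signs of its entries.

We use the following notation. For a matrix $G$, $\|G\|_{2\to p}=\max_{\|w\|_2=1}\|Gw\|_p$, and $\|G\|_p$ is the operator norm on $\ell_p$. The largest absolute entry is $\|G\|_{\max}$, and $\|G\|_{\max}\le\|G\|_{2\to\infty}\le\|G\|_{2\to p}$. We write $a\asymp b$ if $cb\le a\le Cb$ for positive constants $c$ and $C$, which may change from line to line. A scalar added to a matrix stands for that multiple of the identity.

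\section{The perturbation result}\label{sec:res}

\subsection{Symmetric matrices}

For $2\le p\le\infty$, define
\[
\kappa_p=\rho\cosh\big((1-2/p)h\big),\qquad h=\arccosh(\eps/\rho),
\]
with $\kappa_p=0$ if $\rho=\eps=0$. Then $\kappa_2=\rho$ and $\kappa_\infty=\eps$. For $\rho<x\le\eps$, the equation $\kappa_p=x$ is solved by $p=1/\theta(x)$. From now on, $R$ denotes the orthogonal polar factor of $\wt V^TV$, unless we minimize over it. Our first bound has absolute constants.

\begin{thm}\label{thm:p}
Let $(A,E)$ be admissible and $2\le p\le\infty$. If $\gamma>\kappa_p$, then
\[
\|\wt VR-V\|_{2\to p}\le\frac{4\tau}{\gamma-\kappa_p}\|V\|_{2\to p}\le\frac{4\tau}{\gamma-\kappa_p}\,N^{1/p-1/2}.
\]
For $p=\infty$, with $\zeta=\tau/(\lambda-\rho-\tau)$, we have more precisely
\begin{equation}\label{pinf}
\|\wt VR-V\|_{2\to\infty}\le\Big(\frac{2\tau}{\lambda-\eps-2\tau}+\zeta^2\Big)\|V\|_{2\to\infty}.
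\end{equation}
\end{thm}

Compared with \eqref{fwz}, the case $p=\infty$ replaces $r^{5/2}\mu^2$ by $\sqrt{r\mu}$, and it only requires $\lambda-\eps>2\tau$. For $\eps=0$ the first term of \eqref{pinf} cannot be reduced. Indeed, take $A=\lambda vv^T$ with $v=\mathbf 1/\sqrt d$, and $E=\diag(\tau,-\tau,\dots,-\tau)$. The $i$th entry of $\wt v$ is proportional to $1/(\wt\lambda_1-E_{ii})$, and $\wt\lambda_1\to\lambda-\tau$ as $d\to\infty$. Hence $\sqrt d\,\|\wt v-v\|_\infty\to2\tau/(\lambda-2\tau)$.

For $\rho<\gamma<\eps$ and large $N$, the choice $1/p=\theta(\gamma)+1/\log N$ gives the rate $N^{\theta(\gamma)-1/2}\log N$. This has the right exponent but the wrong logarithmic factor. Our main theorem gives the exact order, uniformly in $\tau$ and across the transition at $\gamma=\eps$.

\begin{thm}\label{thm:main}
Suppose $0<\rho<\eps$, $\tau>0$, and $\lambda-\rho-2\tau\ge\eta\lambda$ for some $\eta>0$. Put
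\[
\theta=\theta(\gamma),\qquad N_\tau=\frac{N}{1+(\tau/\lambda)\log N},\qquad \Psi=1+\frac{N_\tau^{\theta}-1}{\theta},
\]
with $\Psi=1+\log N_\tau$ if $\theta=0$. There are constants $c,C>0$, depending only on $\eta$ and $\eps/\rho$, with the following properties.
\begin{itemize}
\item[(a)] Every admissible pair satisfies
\[
\|\wt VR-V\|_{2\to\infty}\le C\,\frac{\tau}{\lambda}\sqrt{\frac{r\mu}{d}}\;\Psi .
\]
\item[(b)] If $\mu\ge2$ and $N\ge2$, there is an admissible pair with simple leading eigenvalues for which both $\min_R\|\wt VR-V\|_{2\to\infty}$ and $\min_\pm\|\wt v_r\pm v_r\|_\infty$ are at least
\[
c\,\frac{\tau}{\lambda}\sqrt{\frac{r\mu}{d}}\;\Psi .
\]
\end{itemize}
\end{thm}

When the leading eigenvalues are separated, the rotation can be dropped.

\begin{thm}\label{thm:ind}
Under the assumptions of Theorem \ref{thm:main}(a), renumber the $r$ leading eigenvalues of $A$, and those of $\wt A$, in decreasing algebraic order. Suppose that $\lambda_i$, where $i\le r$, is at distance at least $\delta>0$ from every other eigenvalue of $A$. Then, up to sign,
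\[
\|\wt v_i-v_i\|_\infty\le\Big(\frac{C\tau\Psi}{\lambda}+\frac{2\sqrt2\,\|E\|_2}{\delta}\Big)\sqrt{\frac{r\mu}{d}} .
\]
Under the assumptions of Theorem \ref{thm:p} instead, the same holds with $4\tau N^{1/p}/(\gamma-\kappa_p)$ in place of $C\tau\Psi/\lambda$.
\end{thm}

The constants in Theorem \ref{thm:main} depend on $\eta$ and $\eps/\rho$. If these parameters degenerate as $d$ grows, Theorem \ref{thm:p} remains valid, but we do not claim that it is sharp.

\subsection{Rectangular matrices}

Now let $A$ and $E$ be $d_1\times d_2$ matrices. Let $\sigma_i$ be the singular values of $A$, let $U$ and $V$ hold its $r$ leading left and right singular vectors, and let $A_r$ be the truncated singular value decomposition. Following \citet{FWZ}, we balance the two dimensions through the norm
$\|G\|_\diamond=\max\{\sqrt{d_1/d_2}\,\|G\|_\infty,\ \sqrt{d_2/d_1}\,\|G\|_1\}$.

\begin{thm}\label{thm:rect}
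Suppose $\sigma_r\ge\lambda$, $\sigma_{r+1}\le\rho$, $\|A-A_r\|_\diamond\le\eps$, $\|E\|_\diamond\le\tau$ and $\mu(U),\mu(V)\le\mu$. If $\gamma>\kappa_p$, there are orthogonal matrices $R_U,R_V$ such that
\[
\|\wt UR_U-U\|_{2\to p}\le\frac{4\tau}{\gamma-\kappa_p}\Big(\frac{r\mu}{d_1}\Big)^{\frac12-\frac1p},\qquad
\|\wt VR_V-V\|_{2\to p}\le\frac{4\tau}{\gamma-\kappa_p}\Big(\frac{r\mu}{d_2}\Big)^{\frac12-\frac1p}.
\]
\end{thm}

Optimizing over $p$ gives the same exponents as before, and Theorem \ref{thm:main}(b) shows that they are optimal when $d_1=d_2$. We do not pursue the logarithmic factors in the rectangular case.

\subsection{Other perturbation results}\label{sec:other}

When $A$ has rank exactly $r$ and $\lambda\ge4\tau$, \citet[Theorem 4.2]{CTP} proved the bound $14(\tau/\lambda)\|V\|_{2\to\infty}$, and \citet{Pen} lowered the constant to $7$. The order of \eqref{pinf} in that case is therefore due to them. For general $A$, Theorem 2 of \citet{Pen} contains a term of order $\|E\|_2|\lambda_{r+1}|/\lambda_r^2$, which has no factor $d^{-1/2}$.

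The closest work is that of \citet{DS}. Their bound involves a separation between the two parts of $A$, measured in the two-to-infinity norm, and they argue that the eigengap cannot replace this quantity. Under \eqref{class}, their lower bounds for the separation are of order $\lambda-\eps$ and $(\lambda-\rho)/\sqrt d$. These correspond to the two ends of the range in Theorem \ref{thm:intro}. To our knowledge, the intermediate and critical regimes are new.

A different line of work exploits randomness in $E$ \citep{EBW,AFWZ,Lei,BV}. It gives better bounds for noise whose row sums are much larger than its spectral norm. Our bounds are deterministic and are not comparable with those.

\section{Application to sparse networks}

Let $A$ be the adjacency matrix of a $k$-regular graph on $d$ vertices, with $|\lambda_r|>|\lambda_{r+1}|$. Every entry of $A_r$ is at most $k/N$ in absolute value, and $(A-A_r)\mathbf 1=0$. Consequently
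\begin{equation}\label{graph}
2k(1-k/N)\le\|A-A_r\|_\infty\le k(1+r\mu).
\end{equation}
As $|\lambda_r|\le k$, the hypothesis of \eqref{fwz} fails whenever $N>2k$, however large the eigengap is. Theorem \ref{thm:p} still applies.

\begin{prop}
Given $0<c_1\le1\le C_1$, there is a constant $C$ with the following property. Suppose $k\ge C$, $r\mu(V)\le C_1$, $|\lambda_r|\ge c_1k$ and $|\lambda_{r+1}|\le C_1\sqrt k$. If an adversary adds or deletes at most $\tau\le c_1k/4$ edges at each vertex, then
\[
\|\wt VR-V\|_{2\to\infty}\le C\,(\tau/k)\,d^{-1/2+C/\log k}.
\]
\end{prop}

\begin{proof}
By \eqref{graph} we may take $\lambda=c_1k$, $\rho=C_1\sqrt k$ and $\eps=(1+C_1)k$. For large $k$, the number $x=c_1k/4$ lies in $(\rho,\eps)$. With $p=1/\theta(x)$ we have $\gamma-\kappa_p\ge c_1k/4$. Since $\log y\le\arccosh y\le\log2y$, we also have $1/p\le\log(2\eps/x)/(2\log(\eps/\rho))\le C/\log k$. Now apply Theorem \ref{thm:p}.
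\end{proof}

\section{Proof organization of the main theorems}

\subsection{Upper bounds}

Write $B=A-A_r$ and $M=B+E$, and let $\Lambda$ and $\wt\Lambda$ be the diagonal matrices of the $r$ leading eigenvalues. Put
\[
H=V^T\wt V,\qquad X=\wt V-VH,\qquad F=EVH-VV^TE\wt V .
\]
The first lemma, a variant of the decomposition of \citet{CTP}, reduces the problem to a linear equation for $X$.

\begin{lem}\label{lem:red}
If $\gamma>\rho$, then $|\wt\lambda_r|\ge\lambda-\tau>\rho+\tau\ge|\wt\lambda_{r+1}|$, the matrix $H$ is invertible, and
\begin{equation}\label{syl}
X\wt\Lambda-MX=F .
\end{equation}
Moreover, for $2\le p\le\infty$,
\[
\|F\|_{2\to p}\le2\tau\|V\|_{2\to p},\qquad \|\wt VR-V\|_{2\to p}\le\|X\|_{2\to p}+\zeta^2\|V\|_{2\to p}.
\]
\end{lem}

To solve \eqref{syl} in $\ell_p$, we use the pairing
\[
[x,u]_p=\re\sum_i|u_i|^{p-2}\,\overline{u_i}\,x_i\qquad(x,u\in\mathbb C^d,\ 2\le p<\infty),
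\]
familiar from the theory of dissipative operators \citep{LP}. The next lemma is the source of the exponent $\theta$.

\begin{lem}\label{lem:range}
If $B$ is real symmetric with $\|B\|_2\le\rho$ and $\|B\|_\infty\le\eps$, then $|[Bu,u]_p|\le\kappa_p\|u\|_p^p$ for all $u\in\mathbb C^d$ and $2\le p<\infty$.
\end{lem}

The Riesz--Thorin theorem gives only $\rho^{2/p}\eps^{1-2/p}$, which is strictly larger than $\kappa_p$ when $\rho<\eps$ and $p>2$, and leads to a wrong exponent. On the $(q+1)$-regular tree, $\kappa_p=q^{1/p}+q^{1-1/p}$ is the classical $\ell_p$ norm of the adjacency operator \citep{FN}. Sharp $\ell_p$ numerical ranges for symmetric operators were found by \citet{LiP} and \citet{HKV} under $L_\infty$ contractivity alone. Lemma \ref{lem:range} takes the spectral norm into account as well. Its proof bounds a Schur multiplier through a Fourier expansion, in the spirit of \citet{BDM}.

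Since $\|E\|_1=\|E\|_\infty\le\tau$, the Riesz--Thorin theorem gives $\|E\|_p\le\tau$. By H\"older's inequality and Lemma \ref{lem:range},
\begin{equation}\label{Mrange}
|[Mu,u]_p|\le(\kappa_p+\tau)\|u\|_p^p .
\end{equation}

\begin{lem}\label{lem:syl}
Let $2\le p<\infty$, and let $D$ be diagonal with all entries at least $\nu>\kappa_p+\tau$, or all at most $-\nu$. If $YD-MY=G$ for real matrices $Y$ and $G$, then $\|Y\|_{2\to p}\le\|G\|_{2\to p}/(\nu-\kappa_p-\tau)$.
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{thm:p}]
Let $p<\infty$. Split the columns of \eqref{syl} according to the sign of $\wt\lambda_k$, and apply Lemma \ref{lem:syl} to each part with $\nu=\lambda-\tau$. This gives
\[
\|X\|_{2\to p}\le\frac{2\sqrt2\,\tau}{\gamma-\kappa_p}\|V\|_{2\to p}.
\]
For $p=\infty$, taking row norms in \eqref{syl} gives $(\lambda-\tau)\|X\|_{2\to\infty}\le(\eps+\tau)\|X\|_{2\to\infty}+2\tau\|V\|_{2\to\infty}$. Now use Lemma \ref{lem:red} and $\zeta^2\le\zeta\le\tau/(\gamma-\kappa_p)$. Finally, $\|Vw\|_p\le\|Vw\|_2^{2/p}\|Vw\|_\infty^{1-2/p}\le N^{1/p-1/2}$ for unit vectors $w$.
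\end{proof}

Lemma \ref{lem:syl} breaks down at the critical value of $p$, and two further lemmas are needed for the exact order. The first is an endpoint estimate. Its proof combines an iteration in the style of \citet{Moser} with a test vector obtained by subtracting a multiple of a Green's function from the solution.

\begin{lem}\label{lem:end}
Let $2<p_0\le p<\infty$ and $b>0$. Suppose that a complex matrix $T$ satisfies
\[
[Ty,y]_q\ge b\,(1/q-1/p)\,\|y\|_q^q\qquad\text{for all } y\in\mathbb C^d \text{ and } 2\le q\le p .
\]
If $\|f\|_\infty\le1$ and $\|f\|_2^2\le K$, then $\|T^{-1}f\|_\infty\le Cb^{-1}pK^{1/p}$, where $C$ depends only on $p_0$.
\end{lem}

The second lemma explains why $N_\tau$ appears in place of $N$. A perturbation that lowers an eigenvalue by nearly $\tau$ has little room left to rotate its eigenvector.

\begin{lem}\label{lem:small}
Suppose $\lambda-\rho-2\tau\ge\eta\lambda$. Let $\Pi$ be the coordinate projection of $\mathbb R^r$ onto a set of indices $k$ with $\lambda-\tau\le\wt\lambda_k\le\lambda-\tau+\varphi$. Then $\|F\Pi\|_2^2\le49\,\tau\min\{\tau,\varphi\}/\eta$.
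\end{lem}

To prove Theorem \ref{thm:main}(a), we group the eigenvalues $\wt\lambda_k$ into windows of width $\lambda/\log N$ and apply these two lemmas to each window through Cauchy's formula. The contributions of the windows decay geometrically. Details are in Appendix \ref{app:up}.

\subsection{Lower bound}

For Theorem \ref{thm:main}(b) we replace the tree by a sequence of layers whose sizes grow like $e^{2hk}$, which allows every ratio $\eps/\rho$. The perturbation has three tasks. It lowers $\lambda_r$ by almost $\tau$, it raises the spectrum of the residual by $\tau$, and it injects an error into the outer layers. An explicit subsolution then carries this error to the innermost layer. Details are in Appendix \ref{app:low}.

\appendix

\section{Proofs of the upper bounds}\label{app:up}

\begin{proof}[\bf Proof of Lemma \ref{lem:red}]
The claim about eigenvalues is Weyl's inequality. We have $BV=0$, $\wt V\wt\Lambda=V\Lambda H+M\wt V$ and $H\wt\Lambda=\Lambda H+V^TE\wt V$. Therefore $X\wt\Lambda=M\wt V-VV^TE\wt V=MX+F$. The bound on $F$ follows from $\|E\|_p\le\tau$, $\|H\|_2\le1$ and $\|V^TE\wt V\|_2\le\tau$.

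The same identity reads $X\wt\Lambda=BX+(I-VV^T)E\wt V$. Hence $(\lambda-\tau)\|X\|_2\le\rho\|X\|_2+\tau$, that is, $\|X\|_2\le\zeta<1$. Since $H^TH=I-X^TX$, the singular values of $H$ lie in $[1-\zeta^2,1]$. They are the eigenvalues of the positive definite matrix $HR$. It remains to write $\wt VR-V=XR+V(HR-I)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:range}]
The case $p=2$ is clear. Let $p>2$ and $t=1-2/p$. Passing to a principal submatrix, we may assume that no $u_i$ vanishes. Put $y_i=|u_i|^{p/2-1}u_i$ and $x_i=\log|y_i|$, so that $\|y\|_2^2=\|u\|_p^p$ and $|u_i|^{p-2}\overline{u_i}u_j=\overline{y_i}y_je^{t(x_i-x_j)}$. By the symmetry of $B$,
\begin{equation}\label{form}
[Bu,u]_p=\sum_{i,j}B_{ij}\overline{y_i}y_j\cosh\big(t(x_i-x_j)\big).
\end{equation}
We also have
\begin{equation}\label{abs}
\sum_{i,j}|B_{ij}||y_i||y_j|\cosh(x_i-x_j)=\sum_{i,j}|B_{ij}|\frac{|y_i|^2+|y_j|^2}{2}\le\eps\|y\|_2^2 .
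\end{equation}
This settles the case $\rho=\eps$, so assume $h>0$. Define
\[
\beta=\frac{t\sinh(th)}{\sinh h},\qquad G(x)=\cosh(tx)-\beta\cosh x,
\]
and let $\psi$ be the $2h$-periodic function that agrees with $G$ on $[-h,h]$. With $\xi_k=\pi k/h$, direct integration gives the Fourier coefficients of $\psi$:
\[
c_k=(-1)^k\,\frac{t\sinh(th)}{h}\Big(\frac1{t^2+\xi_k^2}-\frac1{1+\xi_k^2}\Big),\qquad k\in\mathbb Z .
\]
They are summable and $(-1)^kc_k>0$. Hence $\sum_k|c_k|=\psi(h)=G(h)$. Expanding $\psi$, and applying $\|B\|_2\le\rho$ to the vectors $(y_je^{-\mathrm i\xi_kx_j})_j$, we get
\begin{equation}\label{four}
\Big|\sum_{i,j}B_{ij}\overline{y_i}y_j\,\psi(x_i-x_j)\Big|\le\rho\,G(h)\|y\|_2^2 .
\end{equation}

We claim that
\begin{equation}\label{rem}
0\le\cosh(tx)-\psi(x)\le\beta\cosh x\qquad\text{for all real } x .
\end{equation}
This is clear for $|x|\le h$, and by evenness it suffices to consider $x>h$. The left inequality holds because $\psi(x)\le G(h)\le\cosh(tx)$. For $a\ge0$,
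\[
G(h+a)-G(h-a)=2\sinh(th)\big(\sinh(ta)-t\sinh a\big)\le0 .
\]
Thus replacing $x>h$ by $|2h-x|$ does not decrease $G(x)$, and it leaves $\psi(x)$ unchanged. Finitely many such replacements bring $x$ into $[0,h]$, where $G=\psi$. So $G(x)\le\psi(x)$, which is the right inequality.

By \eqref{form}--\eqref{rem}, $|[Bu,u]_p|\le(\rho G(h)+\beta\eps)\|y\|_2^2$. Since $\eps=\rho\cosh h$, the constant equals $\rho\cosh(th)=\kappa_p$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:syl}]
Changing the signs of $D$, $M$ and $G$ if necessary, assume that the entries of $D$ are at least $\nu$. Let the unit vector $w$ maximize $\|Yw\|_p$, and put $y=Yw$. The Lagrange condition says that $Y^T(|y_i|^{p-2}y_i)_i=\|y\|_p^p\,w$. Hence $[YDw,y]_p=\|y\|_p^p\,w^TDw\ge\nu\|y\|_p^p$. By \eqref{Mrange},
\[
(\nu-\kappa_p-\tau)\|y\|_p^p\le[Gw,y]_p\le\|G\|_{2\to p}\|y\|_p^{p-1}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:end}]
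Assume $b=1$. The case $q=2$ shows that $T$ is invertible, with $\|T^{-1}\|_2\le C_0:=(1/2-1/p_0)^{-1}$. Let $u=T^{-1}f$ and $Z(q)=\sum_i|u_i|^q$. Note that $\|f\|_q\le K^{1/q}$ for $q\ge2$.

\emph{Step 1.} We show that $S:=\sum_i|u_i|^{p-1}|f_i|\le(Cp)^pK$. If $p\le3$, H\"older's inequality gives $S\le\|u\|_2^{p-1}\|f\|_{2/(3-p)}\le C_0^{p-1}K$. Let $p>3$ and $k=\lfloor p\rfloor-2$. The hypothesis gives
\[
(1/q-1/p)Z(q)\le\sum_i|u_i|^{q-1}|f_i|\qquad(2\le q<p).
\]
For $q=p-k\in[2,3)$ we have $1/q-1/p\ge1/12$, so H\"older's inequality yields $Z(p-k)\le12^3K$. For $q=p-j$ with $1\le j<k$, we use $|f_i|\le1$ and get $Z(p-j)\le(p^2/j)Z(p-j-1)$. Therefore
\[
S\le Z(p-1)\le12^3K\,\frac{p^{2(k-1)}}{(k-1)!}\le12^3(ep)^pK .
\]

\emph{Step 2.} Choose $i$ with $|u_i|=m:=\|u\|_\infty$. Put $g=T^{-1}e_i$, $c_0=1/(4C_0)$ and $y=u-c_0u_ig$. Then $c_0\|g\|_p\le c_0\|g\|_2\le1/4$. It follows that $|y_i|\ge3m/4$ and $\re(\overline{y_i}u_i)\ge3m^2/4$. Since $Ty=f-c_0u_ie_i$ and $[Ty,y]_p\ge0$, we obtain
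\[
c_0(3/4)^{p-1}m^p\le\sum_j|y_j|^{p-1}|f_j|\le2^{p-1}\big(S+(m/4)^{p-1}\|f\|_p\big).
\]
Thus $c_0m^p\le(8/3)^{p-1}S+m^{p-1}K^{1/p}$. One of the two terms on the right is at least $c_0m^p/2$. In either case, Step 1 gives $m\le CpK^{1/p}$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:small}]
Since $\|F\|_2\le2\tau$, we may assume $\varphi\le\tau$. Let $w=\Pi w$ be a unit vector and $x=\wt Vw$. The matrix $E'=E+\tau$ has its spectrum in $[0,2\tau]$. Hence $a:=\|E'x\|_2$ satisfies $a\le2\tau$ and $a^2\le2\tau\,x^TE'x$. Put
\[
y=(\lambda-A)x=E'x-\wt V(\wt\Lambda-\lambda+\tau)w ,
\]
so that $\|y-E'x\|_2\le\varphi$. Every eigenvalue of $\lambda-A$ is either nonpositive or at least $\lambda-\rho$, and the latter holds on the orthogonal complement of $V$. Therefore $x^Ty\le\|y\|_2^2/(\lambda-\rho)$ and $\|Xw\|_2\le\|y\|_2/(\lambda-\rho)$. Using $2\tau/(\lambda-\rho)\le1-\eta$, we find
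\[
a^2\le2\tau(x^Ty+\varphi)\le(1-\eta)(a+\varphi)^2+2\tau\varphi\le(1-\eta)a^2+7\tau\varphi .
\]
Finally, $Fw=(I-VV^T)E'x-E'Xw$. Hence $\|Fw\|_2\le a+(a+\varphi)\le7\sqrt{\tau\varphi/\eta}$.
\end{proof}

\paragraph{Conventions for Theorem \ref{thm:main}.}
Rescale so that $\lambda=1$. Then $\tau\le1/2$ and $\gamma-\rho\ge\eta$. All constants, including a large threshold $N_0$, depend only on $\eta$ and $h$. Put $L=\log N$. We have $L/2\le\log N_\tau\le L$, and so, for $N\ge2$,
\begin{equation}\label{Psi}
\Psi\asymp N_\tau^{\max\{\theta,0\}}\big(1+\min\{L,1/|\theta|\}\big).
\end{equation}
Call the parameters \emph{easy} if $N<N_0$ or $\gamma\ge2\eps$. In that case $1\le\Psi\le C$. Otherwise $\rho\asymp\eps\asymp1$. Since $\theta'(x)=-1/(2h\sqrt{x^2-\rho^2})$, we then have
\begin{equation}\label{der}
-\theta'(x)\asymp1\quad\text{and}\quad\theta(x)\le\tfrac12-c\qquad\text{on }\ \mathcal I=\big[\rho+\tfrac12\min\{\eta,\eps-\rho\},\ 3\eps\big].
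\end{equation}
In particular $|\theta|\asymp|\eps-\gamma|$.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}(a)]
By Lemma \ref{lem:red} and $\zeta\le\tau/\eta$, it suffices to show that
\begin{equation}\label{goal}
\|X\|_{2\to\infty}\le C\tau N^{-1/2}\Psi .
\end{equation}
The proof of Theorem \ref{thm:p} gives $\|X\|_{2\to\infty}\le4\tau N^{1/p-1/2}/(\gamma-\kappa_p)$ whenever $\gamma>\kappa_p$. For easy parameters, take $p=2$ if $N<N_0$, and $p=\infty$ if $\gamma\ge2\eps$. Now suppose that the parameters are not easy. If $\gamma-\eps\ge4/L$, take $p=\infty$. If $|\gamma-\eps|\le4/L$, take $p$ with $\kappa_p=\eps-5/L$, so that $1/p\le C/L$. In both cases \eqref{goal} follows from \eqref{Psi}.

There remains the case $\eps-\gamma\ge4/L$, in which $\Psi\asymp N_\tau^\theta/\theta$. It suffices to treat the columns of $X$ with $\wt\lambda_k>0$, since the others are handled by passing to $(-A,-E)$. Let $J=\lfloor L(\eps-\gamma)/2\rfloor$, so that $J/L\ge(\eps-\gamma)/3$. For $1\le j\le J$, let $\Pi_j$ project onto the indices $k$ with
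\[
(j-1)/L\le\wt\lambda_k-(1-\tau)<j/L,
\]
and let $\Pi_*$ project onto those with $\wt\lambda_k\ge1-\tau+J/L$.

For $\Pi_*$, choose $p$ with $\kappa_p=\gamma+(\eps-\gamma)/6$. Then $1/p\le(1-c)\theta$ by \eqref{der}. Lemma \ref{lem:syl} and $N^{1-c}\le CN_\tau$ give
\[
\|X\Pi_*\|_{2\to\infty}\le C\tau N^{-1/2}N^{(1-c)\theta}/\theta\le C\tau N^{-1/2}N_\tau^\theta/\theta .
\]

For $\Pi_j$, let $\Gamma_j$ be the circle of radius $1/L$ centered at $z_j=1-\tau+(j-\frac12)/L$. On and inside $\Gamma_j$ we have $\re z\ge\tau+x_j$, where
\[
x_j=\gamma+(j-\tfrac32)/L\in[\rho+\eta/2,\ (\gamma+\eps)/2].
\]
Put $p=1/\theta(x_j)$. By the convexity of $t\mapsto\cosh(th)$, we have $\kappa_p-\kappa_q\ge(x_j-\rho)(1/q-1/p)$ for $2\le q\le p$. So \eqref{Mrange} shows that $T=z-M$ satisfies the hypothesis of Lemma \ref{lem:end} with $b=\eta/2$. By \eqref{der}, $p$ is bounded away from $2$.

The $k$th column of \eqref{syl} reads $Xe_k=(\wt\lambda_k-M)^{-1}Fe_k$. By Cauchy's formula, for a unit vector $w$, the vector $X\Pi_jw$ is the average over $z\in\Gamma_j$ of $(z-M)^{-1}f_z$. Here $f_z=F\Pi_jw_z$, and $w_z$ has entries $w_k(z-z_j)/(z-\wt\lambda_k)$ for $k$ in the $j$th window and zero otherwise. Since $\|w_z\|_2\le2$, Lemmas \ref{lem:red} and \ref{lem:small} give
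\[
\|f_z\|_\infty\le4\tau N^{-1/2},\qquad
\|f_z\|_2^2\le C\tau\min\{\tau,j/L\}\le\frac{Cj\tau^2}{1+\tau L}=Cj\,\frac{\tau^2}{N}\,N_\tau .
\]
Lemma \ref{lem:end}, applied to $f_z/(4\tau N^{-1/2})$ with $K=CjN_\tau$, now yields
\[
\|X\Pi_j\|_{2\to\infty}\le C\tau N^{-1/2}\,(CjN_\tau)^{\theta(x_j)}/\theta(x_j).
\]
By \eqref{der}, $c\theta\le\theta(x_j)\le\theta+(C-cj)/L$. Hence the right side is at most $C\sqrt j\,e^{-cj}\,\tau N^{-1/2}N_\tau^\theta/\theta$. Summing over $j$ proves \eqref{goal}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:ind}]
Weyl's inequality gives $|\wt\lambda_i-\lambda_i|\le\|E\|_2$, and hence $\|(A-\lambda_i)\wt v_i\|_2\le2\|E\|_2$. The sine of the angle between $\wt v_i$ and $v_i$ is therefore at most $2\|E\|_2/\delta$. With a suitable sign, $\|\wt v_i-v_i\|_2\le2\sqrt2\|E\|_2/\delta$. Now write $\wt v_i-v_i=Xe_i+VV^T(\wt v_i-v_i)$, and use \eqref{goal} or the bound on $X$ in the proof of Theorem \ref{thm:p}.
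\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:rect}]
As in \citet{FWZ} we use a Hermitian dilation, but we first equalize the dimensions. Let $a=\mathbf 1_{d_2}/\sqrt{d_2}$ and $b=\mathbf 1_{d_1}/\sqrt{d_1}$. For a $d_1\times d_2$ matrix $G$, put
\[
G^\sharp=\begin{pmatrix}0&G\otimes ab^T\\ (G\otimes ab^T)^T&0\end{pmatrix}.
\]
Then $\|G^\sharp\|_\infty=\|G\|_\diamond$, and the nonzero eigenvalues of $G^\sharp$ are the nonzero singular values of $G$, taken with both signs. The leading $2r$-dimensional eigenspace of $A^\sharp$ has the orthonormal basis $W=\diag(U\otimes a,V\otimes b)$, whose rows have squared norm at most $r\mu/(d_1d_2)$. Define $\wt W$ in the same way.

The conclusion of Theorem \ref{thm:p} does not depend on the choice of orthonormal bases, and the polar factor of $\wt W^TW$ has the form $\diag(R_U,R_V)$. Applying that theorem to $(A^\sharp,E^\sharp)$ with rank $2r$, we get
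\[
d_2^{1/p-1/2}\|\wt UR_U-U\|_{2\to p}=\|(\wt UR_U-U)\otimes a\|_{2\to p}\le\frac{4\tau}{\gamma-\kappa_p}\Big(\frac{d_1d_2}{r\mu}\Big)^{1/p-1/2}.
\]
The bound for $V$ follows in the same way.
\end{proof}

\section{Proofs of the lower bounds}\label{app:low}

Let $\lambda=1$ and $n=\lceil N\rceil$. All our examples have the form
\[
A=\sum_{i<r}(r+2-i)\,v_iv_i^T+vv^T+B .
\]
The vectors $v_1,\dots,v_{r-1}$ and $v=v_r$ have disjoint supports of size $n$, on which their entries are $\pm n^{-1/2}$. Thus $\mu(V)\le\mu$. The matrices $B$ and $E$ vanish on the supports of $v_1,\dots,v_{r-1}$, and $Bv=0$. We use at most $N/2$ further coordinates. There is room for this, because $rn+N/2\le2rN\le d$ when $\mu\ge2$ and $N\ge2$.

Let $z$ and $\wt v$ be the leading eigenvalue and eigenvector of $vv^T+M$. When $\gamma>\rho$, we have $1-\tau\le z\le1+\tau$ and $\wt V=[v_1,\dots,v_{r-1},\wt v]$. Rotations preserve row norms, so both errors in Theorem \ref{thm:main}(b) are at least
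\[
\mathrm{err}:=\max_i\big||\wt v(i)|-|v(i)|\big| .
\]

\begin{proof}[\bf Proof of Theorem \ref{thm:main}(b)]
For easy parameters, take $B=0$, $v\ge0$ and $E=\tau e_1e_1^T$, where the coordinates $1$ and $2$ lie in the support of $v$. Then $|\wt v(1)|/|\wt v(2)|=z/(z-\tau)\ge1+\tau$. This forces $\mathrm{err}\ge\tau/(4\sqrt n)$, which suffices since $\Psi\le C$. From now on the parameters are not easy.

\emph{Step 1: the layers.} For $k\ge-1$, let $a_k=\lceil e^{hk}+(\cosh h-1)^{-1}\rceil$. Then
\begin{equation}\label{ak}
e^{hk}\le a_k\le e^{hk}+C,\qquad a_{k+1}+a_{k-1}\le2a_k\cosh h\quad(k\ge0).
\end{equation}
Fix a constant integer $s\ge1$ such that $a_{k+s}\ge2a_k$ for all $k\ge0$. Put $\ell_*=\lfloor(\log N_\tau)/(2h)\rfloor-C_1$, where the constant integer $C_1$ is so large that $\sum_{k=0}^{\ell_*+s}2a_k^2\le N_\tau/2$. For large $N_0$ we have $\ell_*\ge2$ and $\ell_*\asymp L$. Define
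\[
j=\big\lceil\min\{1/|\theta|,\ \ell_*/4\}\big\rceil,\qquad
k_0=\begin{cases}\ell_*-j,&\theta\ge0,\\ j,&\theta<0,\end{cases}\qquad \ell=k_0+j+s .
\]
By \eqref{Psi} and $|\theta|\le C$,
\begin{equation}\label{jk}
j\le k_0\le CL,\qquad \ell\le\ell_*+s,\qquad j|\theta|\le C,\qquad j\,e^{2h\theta k_0}\ge c\Psi .
\end{equation}
Take disjoint sets of coordinates $\cL_k^+$ and $\cL_k^-$ of size $a_k^2$ each, for $0\le k\le\ell$. Let $\cL_k=\cL_k^+\cup\cL_k^-$ be the $k$th layer, and let $\cT$ be the union of all layers. Then $|\cT|\le N_\tau/2$.

\emph{Step 2: the matrices.} Let $y_k$ be the indicator vector of $\cL_k$, normalized to unit length, and put
\[
B=\frac\rho2\sum_{k=0}^{\ell-1}\big(y_ky_{k+1}^T+y_{k+1}y_k^T\big).
\]
Then $\|B\|_2\le\rho$. The row sums on $\cL_k$ are at most $\rho(a_{k+1}+a_{k-1})/(2a_k)\le\eps$, by \eqref{ak}. Let $v=0$ on the layers $k<k_0$, and $v=\pm n^{-1/2}$ on $\cL_k^\pm$ for $k\ge k_0$. Complete the support of $v$ by a set $\mathcal S$ outside $\cT$, on which $v=n^{-1/2}$. Then $Bv=0$.

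The nonzero entries of the symmetric matrix $E$ are as follows.
\begin{itemize}
\item The diagonal entries are $-\tau$ on $\mathcal S$, and $\tau$ on the layers $k<k_0$.
\item For $k_0\le k\le k_0+j$, every entry between $\cL_k^-$ and $\cL_{k+s}^+$ equals $\tau/a_{k+s}^2$. This contributes $\tau$ to each row in $\cL_k^-$, and at most $\tau/4$ to each row in $\cL_{k+s}^+$.
\item For $k\ge k_0$, the diagonal entries on $\cL_k^+$ are chosen to make the row sums equal to $\tau$.
\end{itemize}
The pair $(A,E)$ is admissible. The matrix $M$ leaves $\mathbb R^{\cT}$ invariant and is entrywise nonnegative there. The row sums of $E$ equal $\tau$ on the layers $k\le k_0+j$. Moreover,
\begin{equation}\label{src}
Ev\ge0\ \text{ on }\cT,\qquad Ev\ge\frac{\tau}{2\sqrt n}\ \text{ on }\cL_k\ \text{ for }k_0\le k\le k_0+j .
\end{equation}

\emph{Step 3: the perturbed eigenvector.} Since $z\ge1-\tau$ and $\|M\|_2\le\rho+\tau$, we have $\|(z-M)^{-1}\|_2\le1/\eta$. The eigenvalue equation says that $\wt v$ is proportional to $(z-M)^{-1}v$ and that $v^T(z-M)^{-1}v=1$. The vector $(E+\tau)v=(z+\tau)v-(z-M)v$ is supported on $\cT$. Writing $v_\cT$ for the restriction of $v$ to $\cT$, we obtain
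\[
0\le z+\tau-1=v^T(z-M)^{-1}(E+\tau)v\le\frac{2\tau}{\eta}\|v_\cT\|_2^2\le\frac{2\tau N_\tau}{\eta N}\le\frac{2}{\eta L}.
\]
Thus $z-\tau\in[\gamma,\gamma+C/L]$. Define $\alpha>0$ by $z-\tau=\rho\cosh\alpha$. By \eqref{der} and \eqref{jk},
\begin{equation}\label{al}
\alpha\asymp1,\qquad |h-\alpha-2h\theta|\le C/L,\qquad |h-\alpha|\le C/j .
\end{equation}
Put $u=(z-M)^{-1}Ev$. Since $(z-M)v=zv-Ev$, the vector $\wt v$ is proportional to $v+u$, and $\|v+u\|_2\le1+\tau/\eta\le C$. As $v$ vanishes on $\cL_0$, we have $\mathrm{err}\ge c\,|u(o)|$ for any $o\in\cL_0$.

\emph{Step 4: a subsolution.} Let
\[
\omega_k=\frac{\sinh((k+1)\alpha)}{a_k},\qquad \chi_k=\min\Big\{1,\ \max\Big\{0,\ 1-\frac{k-k_0}{j}\Big\}\Big\},
\]
and let $w\in\mathbb R^\cT$ take the value $w_k=\chi_k\omega_k$ on $\cL_k$. By \eqref{ak}, $\log\omega_k=(\alpha-h)k+\alpha-\log2+O(e^{-ck})$ for $k\ge0$. Together with \eqref{al} and $k_0\ge j$, this gives
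\begin{equation}\label{om}
\omega_k\asymp\omega_{k_0}\quad(k_0-1\le k\le\ell),\qquad |w_{k+1}-w_k|\le C\omega_{k_0}/j\quad(k_0-1\le k<\ell).
\end{equation}
On $\cL_k$ with $k<\ell$, the addition formula for $\sinh$ and $\omega_{-1}=0$ give
\begin{equation}\label{comm}
(z-\tau-B)w=\frac{\rho}{2a_k}\sum_{\pm}a_{k\pm1}\,\omega_{k\pm1}(\chi_k-\chi_{k\pm1}).
\end{equation}
We now bound $(z-M)w=(z-\tau-B)w+(\tau-E)w$ on each layer.
\begin{itemize}
\item For $k<k_0$, both terms vanish.
\item For $k\ge k_0+j$, we have $w_k=0$, so $(z-M)w=-Mw\le0$.
\item For $k_0\le k<k_0+j$, the first term is at most $C\omega_{k_0}/j$, by \eqref{om} and \eqref{comm}. The $i$th entry of the second is $\sum_{i'}E_{ii'}(w(i)-w(i'))$. Only layers with index in $[k_0,\ell]$ and within distance $s$ of $k$ contribute, so this term is also at most $C\omega_{k_0}/j$.
\end{itemize}
Comparing with \eqref{src}, we conclude that
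\[
(z-M)w\le C\,\frac{\omega_{k_0}\sqrt n}{j\tau}\,Ev\qquad\text{entrywise on }\cT .
\]
The Neumann series shows that $(z-M)^{-1}$ is entrywise nonnegative on $\cT$. Hence, by \eqref{al} and \eqref{jk},
\[
u(o)\ge c\,\frac{j\tau}{\sqrt n}\,\frac{\omega_0}{\omega_{k_0}}\ge c\,\frac{j\tau}{\sqrt n}\,e^{(h-\alpha)k_0}\ge c\,\frac{\tau}{\sqrt n}\,j\,e^{2h\theta k_0}\ge c\,\frac{\tau}{\sqrt N}\,\Psi .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:intro}]
For $\gamma>\rho$, apply Theorem \ref{thm:main} with $\eta=(\gamma-\rho)/\lambda$, and note that $N_\tau\asymp N/\log N$ for fixed $\tau>0$. For $\gamma\le\rho$, take a coordinate $o$ outside the supports of $v_1,\dots,v_r$, and put $B=\rho e_oe_o^T$. Let $E$ be diagonal, equal to $\tau$ at $o$, to $-\tau$ on the support of $v$, and to zero elsewhere. The eigenvalue $\rho+\tau$ of $vv^T+M$ is then largest in modulus, so $e_o$ can be taken as a column of $\wt V$. Row $o$ of $V$ is zero, and hence $\mathcal E\ge1$. The bound $\mathcal E\le2$ is trivial.
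\end{proof}

\end{document}
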